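# Bounded Quantum Depletion of an Excited Condensate

Claude

*Autonomous unpublished manuscript*

We study $N$ bosons with contact repulsion, prepared in the dark soliton state of a one-dimensional harmonic trap. No mode is discarded. For small mean-field coupling $g$ and every $N$, we prove that, apart from a component of norm $O(g)$, the state contains on average at most $16+o(1)$ depleted atoms up to times $e^{c/g}$. If $gN$ is small, this holds forever. The number 16 is optimal: for large $N$ and times of order $1/g$ the depletion oscillates as $16\sin^2\!\big(gt/(16\sqrt{2\pi})\big)$.

## I. Introduction

Dark solitons in atomic condensates are observed to lose contrast [1]. Dziarmaga, Karkuszewski and Sacha [2] identified a mechanism that works at zero temperature: two atoms of the soliton mode scatter resonantly into the two neighbouring trap modes. In a three-mode model with a few tens of atoms they found strong greying, and they inferred that the Gross-Pitaevskii equation (GPE) fails for this state even at weak coupling. How many atoms does the soliton lose when all modes are kept and one waits much longer?

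Later studies used Bogoliubov theory [3] or many-body simulations [4]. To first order in $g$, each degenerate level contains a ladder of exact eigenstates, found for rotating bosons [5,6] and transferred to one dimension by Papenbrock [7]. De Clerck and Evnin [8] showed, in the rotating case, that superpositions of such states are periodic until second-order corrections intervene. The classical periodic orbits appear in [9].

General theorems on mean-field dynamics reach times of order $\log N$ [10]. Power-law times are known for a homogeneous gas [11], and the Bogoliubov spectrum near excited mean-field states is understood as $N\to\infty$ [12]. To our knowledge, none of these works bounds the depletion of the soliton at finite coupling, uniformly in $N$, over exponentially long times.

In this paper we prove such a bound, with the best constant. The first-order solution follows from the known ladder. The new steps are an operator inequality showing that depletion inside the degenerate level costs energy, and a localization estimate that carries this fact to finite $g$.

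## II. Gross-Pitaevskii equation

In oscillator units the Hamiltonian of [2], defined as a quadratic form and with the zero-point energy removed, is

$$H=\sum_{j=1}^N h_j+\frac{g}{N-1}\sum_{i<j}\delta(x_i-x_j),\qquad h=a^\dagger a,\quad hu_n=nu_n .$$

The eigenvalue of $u_1$ is simple. For small $g$, the implicit function theorem therefore gives a real, odd, normalized solution of the GPE,

$$h\varphi+g\varphi^3=\mu\varphi,\qquad \|(1+h)(\varphi-u_1)\|\le Cg. \tag{1}$$

This is the dark soliton. Let $\mathcal N_\varphi$ count the atoms outside $\varphi$. Throughout, $c$ and $C$ are positive constants independent of $N$, $g$ and $t$.

### A. Symmetries and notation

Put $a_c=N^{-1}\sum_ja_j$ and $B=\sqrt N\,a_c$. The number of centre-of-mass quanta, $M=B^\dagger B$, commutes with $H$.

Let $N_n=b_n^\dagger b_n$ be the occupation of $u_n$, and define the commuting operators

$$\mathcal N=N-N_1,\qquad J=\sum_j(h_j-1),\qquad D=\sum_j|h_j-1| .$$

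They obey

$$\mathcal N\le D=J+2N_0\le J+2\mathcal N. \tag{2}$$

The free soliton $\Phi=u_1^{\otimes N}$ lies in the degenerate subspace $J=0$, whose projector we call $P$. We also write

$$\varepsilon=\frac g{\sqrt{2\pi}},\qquad \gamma_N=\frac{N}{8(N-1)},\qquad \Omega=\varepsilon\gamma_N .$$

### B. The result

**Theorem.** There are constants $g_0,c,C$ and a function $\delta(g)$, tending to zero with $g$, such that the following holds for all $N\ge2$ and $0<g\le g_0$. Let $t_*=\infty$ if $gN\le c$, and $t_*=e^{c/g}$ otherwise. There are vectors $\Xi(t)$, with $\|\Xi(t)\|\le1$, such that for $|t|\le t_*$:

**(a)** $\|\Xi(0)-\varphi^{\otimes N}\|\le Cg$ and $\|e^{-itH}\Xi(0)-\Xi(t)\|\le e^{-c/g}$.

**(b)** $\langle\Xi(t),\mathcal N_\varphi\,\Xi(t)\rangle\le16+\delta(g)$.

**(c)** For each $T$, the difference $\langle\Xi(t),\mathcal N_\varphi\,\Xi(t)\rangle-\nu_N(\Omega t)$ tends to zero with $g$, uniformly in $N$ and in $|t|\le T/g$. Here $\nu_N$ is the explicit function (11), and $\nu_N(\theta)=16\sin^2(\theta/2)+O(1/N)$.

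By (a), the evolved product state stays within $Cg$ of $\Xi(t)$. For that state and $|t|\le t_*$, it follows that

$$\mathrm{Prob}(\mathcal N_\varphi\ge\ell)\le\Big(\sqrt{\tfrac{16+\delta}{\ell}}+Cg\Big)^2,\qquad 
\frac{\langle\mathcal N_\varphi\rangle}{N}\le\Big(\sqrt{\tfrac{16+\delta}{N}}+Cg\Big)^2 . \tag{3}$$

Taking $\Omega t=\pi$ in (c) shows that 16 cannot be lowered.

## III. All modes for small g

We use the Bargmann representation, in which $a_j^\dagger=z_j$, $a_j=\partial_j$ and $\Phi=z_1\cdots z_N$. For a pair of atoms let $A_{ij}=(a_i-a_j)/\sqrt2$. On bosonic states $A_{ij}^\dagger A_{ij}=2k_{ij}$ with integer $k_{ij}$. Expanding the square gives

$$\sum_{i<j}k_{ij}=\tfrac N4\,(N+J-M). \tag{4}$$

The contact potential acts only on the relative coordinate. Its part that conserves the oscillator energy is therefore diagonal in $k=k_{ij}$ and equals

$$\frac{|u_{2k}(0)|^2}{\sqrt2}=\frac{c_k}{\sqrt{2\pi}},\qquad c_k=4^{-k}\binom{2k}{k}.$$

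Following Hussein and Vorov [6], we split off a non-negative remainder, $c_k=1-k/2+d_k$. The differences $c_{k+1}-c_k=-c_k/(2k+2)$ increase with $k$, so $d_k$ is convex. Since $d_0=d_1=0$ and $d_2=3/8$, we have $d_k\ge\frac38(k-1)_+$.

To first order in $g$ the Hamiltonian is $N+J+\frac38\varepsilon N+\varepsilon G$, where by (4)

$$G=\frac1{N-1}\sum_{i<j}\Big(c_{k_{ij}}-\frac34\Big)=\gamma_N(M-J-1)+V,\qquad V=\frac1{N-1}\sum_{i<j}d_{k_{ij}}\ge0 . \tag{5}$$

The operators $J$, $M$ and $V$ commute. The polynomial $\Phi$ has degree two in each difference $z_i-z_j$, so $V\Phi=0$.

## IV. Depletion from the first excited state

### A. Degenerate subspace

For each $m$, the vectors with $J=0$, $M=m$ and $V=0$ form a space of dimension at most one. These are the ladder states of [5–7]. We include a short proof of their uniqueness.

Such a vector is $z_c^mf$, where $z_c=N^{-1}\sum_jz_j$ and $f$ is a symmetric homogeneous polynomial with $\sum_j\partial_jf=0$ and $(\partial_i-\partial_j)^3f=0$. Hence $f$ is orthogonal to the ideal generated by $p_1$ and the cubes $(z_i-z_j)^3$, where $p_r=\sum_jz_j^r$.

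Expanding $\sum_{i,j}z_i^r(z_i-z_j)^3$ and $\sum_{i,j}(z_i-z_j)^6$, we find modulo this ideal

$$Np_{r+3}\equiv p_rp_3-3p_{r+1}p_2,\qquad Np_6\equiv10p_3^2-15p_2p_4 .$$

The first relation reduces every power sum to a polynomial in $p_2$ and $p_3$. Its cases $r=1,3$, together with the second relation, give $p_3^2\equiv-4p_2^3/N$. In each degree the symmetric polynomials are thus spanned, modulo the ideal, by at most one monomial, $p_2^s$ or $p_2^sp_3$. The scalar product with that monomial determines $f$.

### B. Energy cost of depletion

We now show that, for every $N$,

$$D+1\le256\,G+87\qquad\text{on the subspace }J=0 . \tag{6}$$

For any oscillator mode $A$ and $0<s<1$, normal ordering gives the standard formula [13]

$$s^{A^\dagger A}=\int\frac{d^2\zeta}{\pi(1-s)}\;e^{-\frac{1+s}{2(1-s)}|\zeta|^2}\,e^{\zeta A^\dagger-\bar\zeta A}. \tag{7}$$

With $s=1/2$ it reads $4^{-k_{ij}}=\int d\rho\,W_iW_j^\dagger$. Here $W_j=e^{\zeta a_j^\dagger-\bar\zeta a_j}$, and $d\rho=\frac4\pi e^{-3|\zeta|^2}d^2\zeta$ has total mass $4/3$.

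We complete the square as in Onsager's lemma [14]. Let $w(\zeta)=\langle u_1,Wu_1\rangle$. Expanding

$$\int d\rho\,\Big(\sum_jW_j-Nw\Big)\Big(\sum_jW_j-Nw\Big)^\dagger\ge0$$

gives

$$N\sum_jU(h_j)\le\sum_{i<j}4^{-k_{ij}}+\tfrac12N^2U(1)+\tfrac23N . \tag{8}$$

The operator $U(h)=\int d\rho\,wW$ is diagonal because $\rho$ and $w$ are radial. Its eigenvalue $U(n)$ is the mean of $2^{-A_{12}^\dagger A_{12}}$ in $u_n\otimes u_1$. That operator is the substitution $z_1\to(3z_1+z_2)/4$, $z_2\to(z_1+3z_2)/4$, so

$$U(n)=\Big(\frac34\Big)^n\frac{n+9}{12}.$$

The second differences of $U$ are $(3/4)^{n-1}(n+3)/256>0$, and its first values are $\frac34,\frac58,\frac{33}{64}$. By convexity,

$$U(n)\ge\frac58+\frac{|n-1|-15(n-1)}{128}.$$

On the right of (8) we use $4^{-k}\le1-\frac34k+\frac34(k-1)_+\le1-\frac34k+2d_k$, together with (4). The terms of order $N^2$ cancel, leaving

$$\frac{D-15J}{128}\le\frac3{16}(M-J)+2V+\frac16 .$$

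At $J=0$ this says $D\le24M+256V+64/3$. Since $M/8+V\le G+1/4$ there, (6) follows.

### C. Evolution from the zero depletion state

By (5), the first-order evolution of $\Phi$ is, up to a phase,

$$e^{-i\theta M}\Phi=\prod_{j=1}^N\big[z_j+(e^{-i\theta}-1)z_c\big],\qquad\theta=\Omega t. \tag{9}$$

In the Heisenberg picture $a_1\to a_1+(e^{-i\theta}-1)a_c$. Applying the $r$-th power of this operator to $\Phi$ gives the factorial moments $q_r=\langle a_1^{\dagger r}a_1^r\rangle$:

$$q_r=(r!)^2\Big[\tbinom{N-1}{r}y^r+\tbinom{N-1}{r-1}y^{r-1}\big(1-(N-1)y\big)\Big],\qquad y=\frac{4\sin^2(\theta/2)}{N^2}. \tag{10}$$

Inclusion-exclusion, with $q_1=1$, gives the mean number of depleted atoms,

$$\nu_N(\theta)=N\sum_{r=2}^N\frac{(-1)^r q_r}{(r-1)!}. \tag{11}$$

For integer $n\ge0$, the quantity $n-\delta_{n,1}$ lies between $n(n-1)-\frac12n(n-1)(n-2)$ and $n(n-1)$. Hence $Nq_2-\frac12Nq_3\le\nu_N\le Nq_2$. From (10),

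$$Nq_2=16\Big(1-\frac1N\Big)\sin^2\frac\theta2\,\Big(1-\frac2N\sin^2\frac\theta2\Big),\qquad Nq_3\le\frac{288}N .$$

Thus $\nu_N=16\sin^2(\theta/2)+O(1/N)$.

At long times the components of $\Phi$ may dephase, so we need a bound for arbitrary phases:

$$\langle X,\mathcal NX\rangle\le16\qquad\text{for }X=F(M)\Phi,\quad|F|=1. \tag{12}$$

The operators $\tilde a_j=a_j-a_c$ commute with $M$, while $a_cF(M)=F(M+1)a_c$. Using $a_j^2\Phi=0$, we get

$$a_j^2X=2\big[F(M+1)-F(M)\big]\tilde a_ja_c\Phi+\big[F(M+2)-F(M)\big]a_c^2\Phi .$$

We take squared norms and sum over $j$. The cross terms drop out because $\sum_j\tilde a_j=0$. Moreover $\sum_j\tilde a_j^\dagger\tilde a_j=N+J-M$, and in the state $\Phi$ we have $\langle M\rangle=1$ and $\langle M(M-1)\rangle=2(N-1)/N$. Therefore

$$\sum_j\|a_j^2X\|^2\le\frac{16\langle M(N-M)\rangle+4\langle M(M-1)\rangle}{N}=\frac{8(N-1)(2N-3)}{N^2}<16 .$$

At $J=0$ we have $\sum_ja_j^{\dagger2}a_j^2=\sum_j(h_j-1)^2\ge\mathcal N$, which proves (12).

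### D. Infinite atom number

As in [15], we label states by the occupations $N_n$ with $n\ne1$. This embeds every $N$-atom space in one Fock space, as the subspace $\mathcal N\le N$. There $D$ has finite-dimensional eigenspaces. Finite combinations of occupation states will be called finite vectors.

Let $N\to\infty$. On finite vectors, $B$ and $B^\dagger$ converge to $B_\infty=b_0^\dagger+\sqrt2\,b_2$ and its adjoint. We put $M_\infty=B_\infty^\dagger B_\infty$.

In $V$, only terms with at least two factors $b_1$ or $b_1^\dagger$ survive. The remainder $d_k$ conserves the pair energy and vanishes when that energy is at most 3. Hence

$$V\to V_\infty=\sum_{n\ge3}\beta_nN_n,$$

where $\beta_n$ is the mean of $d_k$ in the pair state $z_1z_2(z_1^{n-1}+z_2^{n-1})$. For $n\ge3$ this state has degree at least 4 in $z_1-z_2$, so $\beta_n>0$.

At $J=0$ the limit of $G$ is $G_\infty=(M_\infty-1)/8+V_\infty$. For fixed $N_3,N_4,\dots$ it is a Jacobi matrix with linearly growing entries. By Carleman's criterion it is essentially self-adjoint on finite vectors.

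Uniqueness (Sec. IV A) and the bound (12) persist. Indeed, $V_\infty=0$ leaves only the modes 0 and 2. Their Fock space is also that of the independent oscillators $B_\infty$ and $A=\sqrt2\,b_0+b_2^\dagger$, and on it $J=M_\infty-A^\dagger A$. The conditions $J=0$ and $M_\infty=m$ thus select one vector.

Next, $b_0=\sqrt2A-B_\infty^\dagger$ annihilates $\Phi$, so

$$b_0F(M_\infty)\Phi=\big[F(M_\infty)-F(M_\infty-1)\big]B_\infty^\dagger\Phi,\qquad\|B_\infty^\dagger\Phi\|^2=2 .$$

Here $\mathcal N=2N_0$. Its mean is therefore at most 16, and equals $16\sin^2(\theta/2)$ when $F(m)=e^{-i\theta m}$.

## V. Depletion at finite g

We now prove the theorem. We write $\|f\|_+^2=\langle f,(D+1)f\rangle$ and take $g$ small.

### A. Rotated Hamiltonian

Let $R=e^S$ be the plane rotation that takes $u_1$ to $\varphi$, where $S=|u_\perp\rangle\langle u_1|-|u_1\rangle\langle u_\perp|$ and $u_\perp\perp u_1$. By (1), the operators $S$, $hS$ and $Sh$ have norm $O(g)$.

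Conjugation with $R^{\otimes N}$ takes $\varphi^{\otimes N}$ to $\Phi$ and $\mathcal N_\varphi$ to $\mathcal N$. Up to a constant, it takes $H$ to

$$H'=J+\mathcal V,\qquad\mathcal V=\frac1{N-1}\sum_{i<j}v_{ij},$$

$$v_{12}=g\,(R\otimes R)^\dagger\delta(x_1-x_2)(R\otimes R)+\sum_{j=1,2}(R^\dagger hR-h)_j-e .$$

The constant $e$ is fixed by the case $n=1$ of

$$\langle u_n\otimes u_1,\;v\;u_1\otimes u_1\rangle=0\qquad(n\ge0). \tag{13}$$

For $n\neq1$ the left side is $\langle Ru_n,h\varphi+g\varphi^3\rangle$, which vanishes by the GPE.

We measure pair operators in the norm $\|w\|_\Lambda=\|\Lambda^{-1}w\Lambda^{-1}\|$, where $\Lambda^2=1+h_1+h_2$. By the Sobolev trace inequality the contact potential has finite norm, so $\|v\|_\Lambda\le Cg$.

Let $w$ be any Hermitian, exchange-symmetric pair operator that satisfies (13). We claim that

$$\Big|\Big\langle f,\frac1{N-1}\sum_{i<j}w_{ij}\,f'\Big\rangle\Big|\le C\|w\|_\Lambda\|f\|_+\|f'\|_+ . \tag{14}$$

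First let $f$ and $f'$ have $\mathcal N=\ell$ and $\mathcal N=\ell'$. Let $\pi_p$ project on states in which exactly $p$ of the atoms 1, 2 are outside $u_1$. The matrix element equals

$$\frac N2\sum_{\ell-p=\ell'-p'}\langle\pi_pf,\,w\,\pi_{p'}f'\rangle ,$$

so it vanishes for $|\ell-\ell'|>2$. For $n\ne1$ we have $2+n\le4|n-1|$ and $1+2n\le5|n-1|$. With Bose symmetry this gives

$$\|\Lambda\pi_0f\|^2\le3\|f\|^2,\qquad\|\Lambda\pi_1f\|^2\le\frac8N\|f\|_+^2,\qquad\|\Lambda\pi_2f\|^2\le\frac{5\ell}{N^2}\|f\|_+^2 .$$

The terms $(p,p')=(0,0),(1,0),(0,1)$ vanish by (13). The terms with $p,p'\ge1$ obey (14) because $\ell,\ell'\le N$. For $(2,0)$ we use $\ell\|f'\|^2=(\ell'+2)\|f'\|^2\le2\|f'\|_+^2$, and $(0,2)$ is symmetric. Summing over sectors proves (14).

Now average $v$ over the free pair motion, which does not increase $\|\cdot\|_\Lambda$. We have $R^\dagger hR-h=[h,S]+O(g^2)$, and the commutator averages to zero. The average of $v$ is therefore $\varepsilon(c_k-\frac34)+w$, with $\|w\|_\Lambda\le Cg^2$; the constant is fixed by (13) at $n=1$. The remainder $w$ conserves the pair energy, so it satisfies (13) for all $n$. Applying (14) twice,

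$$|\langle f,\mathcal Vf'\rangle|\le Cg\|f\|_+\|f'\|_+,\qquad|\langle Pf,(\mathcal V-\varepsilon G)Pf'\rangle|\le Cg^2\|f\|_+\|f'\|_+ . \tag{15}$$

### B. Localization in the number of depleted atoms

Let $K=\lfloor\eta/g\rfloor$, with a small constant $\eta$. Let $\chi$ project on $\mathcal N\le K$, and let $H_K$ be the restriction of the form $H'$ to the range of $\chi$. It has discrete spectrum. If $gN\le\eta$, then $H_K=H'$.

The soliton is not a ground state, so $H_K$ has no useful lower bound. We obtain one by inserting the sign $\sigma$, equal to $+1$ for $J\ge0$ and to $-1$ for $J<0$.

For $f=\chi f$, put $f_0=Pf$ and $f_1=f-f_0$. We apply (6) and the second bound in (15) to $\langle f_0,\mathcal Vf_0\rangle$, and the first bound in (15) to all other terms. Young's inequality then gives, with an absolute constant $\kappa>0$,

$$\mathrm{Re}\langle\sigma f,H_Kf\rangle\ge\langle f,|J|f\rangle+2\kappa g\|f\|_+^2-Cg\|f_1\|_+^2-g\|f\|^2 .$$

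By (2), $\|f_1\|_+^2\le(2K+2)\langle f,|J|f\rangle$. We fix $\eta$ so small that $Cg(2K+2)\le1/2$.

Since $\mathcal V$ changes $\mathcal N$ by at most two, conjugation with $e^{\alpha\mathcal N}$ alters it by a form bounded by $C\alpha g\|f\|_+\|f'\|_+$. Hence there is a small constant $\alpha>0$ such that

$$\mathrm{Re}\langle\sigma f,\tilde Hf\rangle\ge\tfrac12\langle f,|J|f\rangle+\kappa g\|f\|_+^2-g\|f\|^2 \tag{16}$$

holds both for $\tilde H=H_K$ and for $\tilde H=e^{\alpha\mathcal N}H_Ke^{-\alpha\mathcal N}$.

We now use Agmon's method of exponential weights [16]; related bounds for ground states are in [17]. Let $H_K\psi=\lambda\psi$ with $\|\psi\|=1$, and put $Y=(1+|\lambda|/g)/\kappa$. For $f=e^{\alpha\mathcal N}\psi$, (16) gives $\|f\|_+^2\le Y\|f\|^2$. By Markov's inequality, half of $\|f\|^2$ lies in $D\le2Y$, where the weight is at most $e^{2\alpha Y}$. Thus $\|f\|^2\le2e^{4\alpha Y}$, and

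$$\|e^{\alpha\mathcal N}\psi\|_+\le e^{C_1(1+|\lambda|/g)}. \tag{17}$$

Without the weight, the same argument puts half of $\|\psi\|^2$ in $D\le2Y$. Counting integer partitions shows that this subspace has dimension at most $e^{CY}$. By Bessel's inequality, after enlarging $C_1$,

$$\#\{\text{eigenvalues of }H_K\text{ in }[-x,x]\}\le e^{C_1(1+x/g)}. \tag{18}$$

### C. Lifetime

Put $\lambda_0=\min\{1,\alpha\eta/(4C_1)\}$ and

$$\xi(t)=e^{-itH_K}\,\mathbf 1(|H_K|\le\lambda_0)\,\Phi .$$

We define $\Xi(t)$ as $R^{\otimes N}\xi(t)$ times the phase due to the constant dropped from $H$.

*Initial state.* Let $f=(H_K-i)^{-1}y$ with $y=\chi y$ and $\|y\|=1$. By (16), $\langle f,|J|f\rangle\le C$. Since $J\Phi=0$ and $\mathcal V\Phi$ has $\mathcal N\le2$, Eqs. (2) and (15) give $|\langle f,H_K\Phi\rangle|\le Cg$. This means $\|H_K(H_K+i)^{-1}\Phi\|\le Cg$. By the spectral theorem,

$$\|\xi(0)-\Phi\|\le Cg,\qquad\|H_K\xi(t)\|\le Cg . \tag{19}$$

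*Removing the cutoff.* Let $\psi$ be a normalized eigenvector of $H_K$ with $|\lambda|\le\lambda_0$. Let $f=(H'-\lambda+i)^{-1}y$ with $\|y\|=1$, so that $\|f\|\le1$ and $\|H'f\|\le2$.

Put $\omega=(\mathcal N+1)^{-1/2}$. This weight changes by a bounded factor between sectors coupled by $\mathcal V$. From (2) and (15),

$$2\ge\mathrm{Re}\langle\omega^2f,H'f\rangle\ge(1-Cg)\|\omega f\|_+^2-2 .$$

Hence $\|\mathbf 1(\mathcal N\le K+2)f\|_+\le C\sqrt K$, uniformly in $N$.

As forms, $(H'-\lambda)\psi=(1-\chi)\mathcal V\psi$. This vector has $\mathcal N\le K+2$ and involves only the part of $\psi$ with $\mathcal N\ge K-1$. Pairing it with $f$ and using (15) and (17), we obtain

$$\Big\|\frac{H'-\lambda}{H'-\lambda-i}\,\psi\Big\|\le Cg\sqrt K\;e^{-\alpha(K-1)+C_1(1+\lambda_0/g)} .$$

For real $x$ we have $|e^{-itx}-1|\le(2+|t|)\,|x|/|x-i|$. Expanding $\xi(0)$ in eigenvectors and using (18) therefore gives

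$$\|e^{-itH'}\xi(0)-\xi(t)\|\le C(1+|t|)\,e^{-\alpha\eta/(2g)} .$$

The left side vanishes if $gN\le\eta$. With $c=\min\{\eta,\alpha\eta/6\}$ and $g_0$ small, this and (19) prove (a).

### D. The number sixteen

If (b) or (c) were false, it would fail by a fixed margin along a sequence of triples $(g,N,t)$ with $g\to0$ and $|t|\le t_*$. We may assume that $N$ is constant or tends to infinity. We write $B_*$, $M_*$, $V_*$, $G_*$ and $\gamma_*$ for the limiting objects, which are those of Sec. III or of Sec. IV D.

*Compactness.* Split $\xi(t)$ spectrally at $|H_K|=gL$, with $L\ge1$. By (19) the upper part has norm at most $C/L$, so by (16) it satisfies $\|\cdot\|_+^2\le C/L$. By (17) and (18) the lower part satisfies $\|e^{\alpha\mathcal N}\cdot\|_+\le e^{C(1+L)}$.

The operator $(\mathcal N+1)^{1/2}e^{-\alpha\mathcal N}(D+1)^{-1/2}$ is compact. Since $L$ is arbitrary, along a subsequence $\xi(t)\to X$ in norm and

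$$\langle\xi(t),\mathcal N\xi(t)\rangle\to\langle X,\mathcal NX\rangle . \tag{20}$$

Equations (16) and (19) also give $\langle\xi(t),|J|\xi(t)\rangle\le Cg$, so $JX=0$.

*Energy.* Fix $y$ and let $f=(H_K/\varepsilon\mp i)^{-1}\chi y$. By (16), $\|f\|_+$ is bounded and $\langle f,|J|f\rangle=O(g)$. Every subsequence thus has a further subsequence converging in norm to some $f_*$ with $Jf_*=0$.

Let $f'$ be a finite vector with $Jf'=0$. Then

$$\langle f',\chi y\rangle=\varepsilon^{-1}\langle f',\mathcal Vf\rangle\mp i\langle f',f\rangle .$$

Only boundedly many sectors of $\mathcal N$ contribute. By (2) and (15), the part $(1-P)f$ contributes $O(\sqrt g)$ to the first term, and $Pf$ contributes $\langle Gf',f\rangle+O(g)$. Finite vectors form a core for $G_*$, so $f_*=(G_*\mp i)^{-1}Py$.

By the Stone-Weierstrass theorem,

$$F(H_K/\varepsilon)\chi\to F(G_*)P\quad\text{strongly} \tag{21}$$

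for every continuous $F$ that vanishes at infinity. The mean of $F(H_K/\varepsilon)$ in $\xi(t)$ does not depend on $t$, and $\xi(0)\to\Phi$. Hence $G_*$ has the same distribution in $X$ as in $\Phi$.

*Centre of mass.* The rotated operator $M'=B'^\dagger B'$, with $B'=N^{-1/2}\sum_j(R^\dagger aR)_j$, commutes with $H'$. The difference $R^\dagger aR-a$ has norm $O(g)$, and by parity its mean in $u_1$ is zero. Consequently $B'-B$ and its adjoint are bounded by $Cg\|(\mathcal N+1)^{1/2}\cdot\|$.

So $B'$ and $B'^\dagger$ converge to $B_*$ and $B_*^\dagger$ on finite vectors, which form a core for the limiting quadratures. The displacement operators then converge strongly, and (7) gives $s^{M'}\to s^{M_*}$ strongly for $0<s<1$. By (a), $\xi(t)$ is within $Cg$ of $e^{-itH'}\Phi$, in which the distribution of $M'$ is conserved. Hence $M_*$ also has the same distribution in $X$ as in $\Phi$.

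*Identification.* The non-negative operator $V_*=G_*-\gamma_*(M_*-1)$ therefore has the same mean in $X$ as in $\Phi$, namely zero. So $V_*X=0$. By uniqueness (Secs. IV A and IV D), the components of $X$ and $\Phi$ with a given value of $M_*$ differ only by a phase. Thus $X=F(M_*)\Phi$ with $|F|=1$, and (12) and (20) prove (b).

For (c) we may also assume $\Omega t\to\theta$. Then (21) and the tail bound $C/L$ give $X=e^{-i\theta G_*/\gamma_*}\Phi$, which is $e^{-i\theta M_*}\Phi$ up to a phase. Its mean depletion is $\nu_N(\theta)$ if $N$ is constant and $16\sin^2(\theta/2)$ if $N\to\infty$. In both cases this is the limit of $\nu_N(\Omega t)$, so (20) proves (c). ∎

## VI. Conclusion

The resonant collisions found in [2] do deplete the soliton, but at weak coupling they remove a bounded number of atoms. The strong greying reported there is consistent with this, since the simulated clouds of 20 or 30 atoms are not large compared with 16. By (3), the depleted fraction is at most of order $1/N+g^2$ for exponentially long times, so the GPE orbital remains a good description of a large cloud. Revivals, attributed in [2] to the truncation, persist with all modes: by (9), the first-order state returns exactly after a time $2\pi/\Omega$.

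The soliton is protected because, by (6), leaving it inside its degenerate level costs energy, while the oscillator gap suppresses escape to other levels. A classical analogue of the first fact is known for the vortex in the lowest Landau level [18].

The result has limits. We have not computed $g_0$ or $c$, and the compactness argument gives no rate for $\delta(g)$. For the bare product state, the mean depletion is shown to be at most $16+o(1)$ only when $g^2N\to0$; for larger $N$ we have (3). For the dressed state $\Xi(0)$, part (a) gives the bound $16+o(1)$ on the mean for all $N\le e^{c/g}$. The Thomas-Fermi regime of the experiment [1] is not covered.

## References

1. S. Burger et al., Phys. Rev. Lett. **83**, 5198 (1999).
2. J. Dziarmaga, Z. P. Karkuszewski and K. Sacha, cond-mat/0110080.
3. J. Dziarmaga and K. Sacha, cond-mat/0202146; J. Dziarmaga, Z. P. Karkuszewski and K. Sacha, cond-mat/0212492.
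4. R. V. Mishmash et al., arXiv:0906.4949; D. Delande and K. Sacha, arXiv:1307.7036.
5. G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000).
6. M. S. Hussein and O. K. Vorov, cond-mat/0102505.
7. T. Papenbrock, cond-mat/0108474.
8. M. De Clerck and O. Evnin, arXiv:2003.03684.
9. D. E. Pelinovsky and P. G. Kevrekidis, arXiv:0705.1016; A. Biasi, P. Bizoń, B. Craps and O. Evnin, Phys. Rev. E **98**, 032222 (2018).
10. M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015).
11. N. Benedikter, C. Boccato and U. Morellini, arXiv:2611.23493.
12. P. T. Nam and R. Seiringer, arXiv:1402.1153.
13. K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).
14. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
15. M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Comm. Pure Appl. Math. **68**, 413 (2015).
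16. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
17. D. Mitrouskas and P. Pickl, arXiv:2307.11062; P. T. Nam and S. Rademacher, arXiv:2307.10622.
18. P. Gérard, P. Germain and L. Thomann, Arch. Ration. Mech. Anal. **231**, 1073 (2019).
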